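\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title[Sums of squares of nonnegative linear forms]{On sums of squares of nonnegative linear forms and the integer cp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

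\subjclass[2020]{Primary 11E25, 15B36; Secondary 15B48, 68Q17}
\keywords{Waring's problem, Sums of squares, Completely positive matrices, Integer cp-rank}

\begin{abstract}
The integer cp-rank of a quadratic form is the least number of squares of linear forms with nonnegative integer coefficients that add up to it. We prove that for every $n\ge3$, the largest finite integer cp-rank of a form in $n$ variables whose matrix has entries at most $H$ has order $n^2\log(1+H/n)$, uniformly in $n$ and $H$. In particular, it is unbounded already for ternary forms. For binary forms we show that the maximum is exactly $9$, closing the gap left by Laffey--\v{S}migoc and Berman--Levy. We also prove that deciding whether a ternary form is such a sum of squares is NP-complete under zero-error randomized reductions.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four squares suffice to represent any positive integer. In 1930, Mordell \cite{Mo} proposed to replace integers by quadratic forms, and he showed that a positive definite binary form with integral matrix is a sum of five squares of integral linear forms. Ko \cite{Ko} obtained the corresponding result, with $n+3$ squares, for forms in $n\le5$ variables. In more variables a positive definite form need not be a sum of squares at all. Nevertheless, for those forms that are, the number of squares required is bounded in terms of $n$ alone. Explicit bounds were given by Icaza \cite{I} and by Beli, Chan, Icaza and Liu \cite{BCIL}.

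The integers whose squares occur in Lagrange's theorem may be taken to be nonnegative. For linear forms in several variables, nonnegativity of the coefficients is a real restriction. A sum of squares of real linear forms with nonnegative coefficients is called \emph{completely positive}. Such forms were studied by Hall and Newman \cite{HN} in connection with block designs, where the coefficients of interest are integers. Over $\R$, Carath\'eodory's theorem shows that $n(n+1)/2$ squares are always enough. Moreover, for $n\le4$ a form is completely positive exactly when its matrix is \emph{doubly nonnegative}, that is, positive semidefinite with nonnegative entries \cite{MM}.

Much less is known over $\Z$; see \cite{BS} for a survey. Answering a question of Berman, Laffey and \v{S}migoc \cite{LS1} proved that every binary form with a doubly nonnegative integral matrix is a sum of squares of linear forms with nonnegative integer coefficients. Another proof is due to Dutour Sikiri\'c, Sch\"urmann and Vallentin \cite{DSV}. In \cite{LS2}, Laffey and \v{S}migoc showed that $11$ squares suffice and that $9$ may be needed. Berman and Levy \cite{BL} later lowered the upper bound to $10$. In three or more variables, double nonnegativity no longer guarantees an integral representation. To our knowledge, it has not been known whether the number of squares is bounded in this case, or whether the representable forms can be recognized efficiently when $n$ is fixed.

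This paper addresses these three questions. Put $\N=\{0,1,2,\dots\}$, and let $\CC_n$ be the set of matrices
\begin{equation}\label{rep}
A=\bb_1\bb_1^t+\cdots+\bb_r\bb_r^t,\qquad \bb_1,\dots,\bb_r\in\N^n,\quad r\ge0 .
\end{equation}
In terms of forms, \eqref{rep} says that $\xx^tA\xx=(\bb_1^t\xx)^2+\cdots+(\bb_r^t\xx)^2$. For $A\in\CC_n$, the least possible $r$ is called the \emph{integer cp-rank} of $A$, and we denote it by $r(A)$. For positive integers $n$ and $H$, set
\begin{align*}
g_+(n)&:=\sup\{r(A): A\in\CC_n\},\\
g_+(n,H)&:=\max\{r(A): A\in\CC_n \text{ has all entries at most } H\}.
\end{align*}
Thus $g_+(1)=4$, and the results quoted above give $9\le g_+(2)\le10$. We prove the following theorems.

\begin{thm}\label{thm1}
For all integers $n\ge3$ and $H\ge1$,
\[
\frac{n^2}{8000}\log_2\Bigl(1+\frac Hn\Bigr)\le g_+(n,H)\le 32\,n^2\log_2\Bigl(1+\frac Hn\Bigr).
\]
In particular, $g_+(n)=\infty$ for every $n\ge3$.
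\end{thm}

\begin{thm}\label{thm2}
The exact value of $g_+(2)$ is $9$.
\end{thm}

\begin{thm}\label{thm3}
Fix $n\ge3$. The problem of deciding whether an integral $n\times n$ matrix, written in binary, belongs to $\CC_n$ lies in $\mathrm{NP}$ and is $\mathrm{NP}$-hard under zero-error randomized reductions. If $n\ge17$, it is $\mathrm{NP}$-complete under deterministic polynomial-time reductions.
\end{thm}

A zero-error randomized reduction is a many-one reduction that uses random bits, runs in expected polynomial time, and always outputs an equivalent instance. As a consequence of Theorem \ref{thm3}, no polynomial-time criterion describes $\CC_3$ unless $\mathrm{NP}=\mathrm{ZPP}$ (Corollary \ref{nochar}).

The upper bound in Theorem \ref{thm1} adapts an argument of Eisenbrand and Shmonin \cite{ES}, and the main point is the lower bound. Both this lower bound and the ternary case of Theorem \ref{thm3} exploit the fact that a singular matrix confines the vectors $\bb_j$ to a proper subspace. Already for $n=3$, the lattice points of a plane section of the orthant can be much more complicated than those of a quadrant of $\Z^2$.

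Section \ref{prelim} collects general facts about the representations \eqref{rep}. Section \ref{lemmas} is devoted to two planar lattices, a Fibonacci lattice and the ring of Eisenstein integers. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{bounds}, \ref{binary} and \ref{complexity}, respectively.

Vectors are columns, although we often write them as tuples. The Euclidean length of $\vv$ is $|\vv|$, and $\ee_1,\ee_2,\dots$ are the standard basis vectors.

\section{Nonnegative representations}\label{prelim}

\begin{defn}
A \emph{nonnegative representation} of a matrix $A$ is a list $\bb_1,\dots,\bb_r$ of nonzero vectors in $\N^n$ satisfying \eqref{rep}.
\end{defn}

The next lemma lists the constraints that we shall use to control all nonnegative representations of a given matrix.

\begin{lem}\label{basic}
Let $\bb_1,\dots,\bb_r$ be a nonnegative representation of $A=(a_{ik})$.
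\begin{enumerate}
\item[(i)] If $\cc\in\R^n$ and $A\cc=\mathbf 0$, then $\cc^t\bb_j=0$ for every $j$.
\item[(ii)] If $a_{ik}=0$, then no $\bb_j$ has both its $i$-th and its $k$-th coordinate positive.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\cc^tA\cc=\sum_j(\cc^t\bb_j)^2$. For (ii), note that $a_{ik}$ is the sum over $j$ of the products of these two coordinates, and each product is nonnegative.
\end{proof}

\begin{rmk}\label{padding}
By (ii) with $i=k$, adjoining a zero row and a zero column to a symmetric matrix changes neither the existence of a nonnegative representation nor the integer cp-rank. In particular, $g_+(n,H)$ is nondecreasing in $n$.
\end{rmk}

We need Mordell's theorem in the following form, which involves no sign condition.

\begin{prop}\label{mordell}
Let $a,b,c$ be integers with $a,c\ge0$ and $ac\ge b^2$. Then there exist $\xx,\yy\in\Z^5$ such that $|\xx|^2=a$, $\xx^t\yy=b$ and $|\yy|^2=c$.
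\end{prop}

\begin{proof}
For $ac>b^2$ this is the five-square theorem of \cite{Mo}. If $ac=b^2$, then $aX^2+2bXY+cY^2$ is a nonnegative integer multiple of the square of an integral linear form, and Lagrange's theorem applies.
\end{proof}

\section{Lemmas}\label{lemmas}

The first two lemmas will give the lower bound in Theorem \ref{thm1}. Define
\[
u_0=0,\qquad u_1=1,\qquad u_{i+1}=3u_i-u_{i-1}\quad(i\ge1).
\]
These are the Fibonacci numbers of even index. They are strictly increasing, and $u_i=(\eta^i-\eta^{-i})/\sqrt5$ with $\eta=(3+\sqrt5)/2$. Fix a positive integer $m$, and put
\[
q=u_{2m},\qquad p=u_{2m}-u_{2m-1},\qquad
\Lambda=\{(x,y)\in\Z^2: px+y\equiv0 \pmod q\}.
\]
Let $\Lambda^+$ be the set of points of $\Lambda$ with both coordinates positive. For $0\le i\le2m$, we write
\[
\vv_i=(u_i,u_{2m-i}),\qquad w_i=u_iu_{2m-i}.
\]
With $\ell_j=\eta^j+\eta^{-j}$, the formula for $u_i$ gives
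\begin{equation}\label{lucas}
5w_i=\ell_{2m}-\ell_{2m-2i}.
\end{equation}

\begin{lem}\label{fib}
{\rm(1)} For $1\le i\le2m-1$, we have $\vv_i\in\Lambda^+$ and $q/3\le w_i\le q/2$.

\noindent{\rm(2)} Every $(x,y)\in\Lambda^+$ can be written as $a\vv_i+b\vv_{i+1}$, where $0\le i\le 2m-1$, $a,b\in\N$ and $a+b\le 3xy/q$.
\end{lem}

\begin{proof}
The vectors $\vv_0=(0,q)$ and $\vv_1=(1,q-p)$ form a basis of $\Lambda$. Since $\vv_{i+1}=3\vv_i-\vv_{i-1}$, so does every pair $\vv_i,\vv_{i+1}$. For $1\le i\le2m-1$ we have $2\le\ell_{2m-2i}\le\ell_{2m-2}$. Hence \eqref{lucas} yields
\[
w_i\ge w_1=u_{2m-1}\ge q/3,\qquad 5w_i\le\ell_{2m}-2\le\eta^{2m}-\eta^{-2m}=\sqrt5\,q,
\]
and (1) follows.

As $i$ increases, the ray through $\vv_i$ turns monotonically from the positive $y$-axis to the positive $x$-axis. A point $(x,y)\in\Lambda^+$ therefore equals $a\vv_i+b\vv_{i+1}$ for some $i$ and some $a,b\ge0$. These coefficients are integers because $\vv_i,\vv_{i+1}$ is a basis. If $1\le i\le2m-2$, then
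\[
xy\ge a^2w_i+b^2w_{i+1}\ge(a+b)q/3.
\]
If $i=0$, then $xy\ge y=aq+bu_{2m-1}\ge(a+b)q/3$. If $i=2m-1$, then $xy\ge x=au_{2m-1}+bq\ge(a+b)q/3$.
\end{proof}

For $I\subseteq\{1,\dots,m\}$, let $T_I=\sum_{i\in I}w_i$.

\begin{lem}\label{long}
There is a set $I\subseteq\{1,\dots,m\}$ such that every expression
\begin{equation}\label{products}
T_I=x_1y_1+\cdots+x_ry_r,\qquad (x_j,y_j)\in\Lambda^+,
\end{equation}
has $r>m/24$ terms.
\end{lem}

\begin{proof}
We first check that the $2^m$ numbers $T_I$ are distinct. For $j\ge0$ we have $\ell_{j+2}>6\eta^j\ge3\ell_j$, so each of $\ell_0,\ell_2,\dots,\ell_{2m}$ exceeds the sum of its predecessors. By \eqref{lucas},
\[
5T_I=|I|\,\ell_{2m}-\sum_{i\in I}\ell_{2m-2i},
\]
and the last sum lies in $[0,\ell_{2m})$. Thus $T_I$ determines this sum, which in turn determines $I$.

Put $s=\lfloor m/24\rfloor$, and suppose that every $T_I$ has an expression \eqref{products} with $r\le s$. Apply Lemma \ref{fib} (2) to each point, add zero vectors until there are exactly $s$ points, and reorder. We see that $T_I$ is determined by a list of points $a_j\vv_{i_j}+b_j\vv_{i_j+1}$, $1\le j\le s$, in which $a_j,b_j\in\N$ and
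\[
0\le i_1\le\cdots\le i_s<2m,\qquad \sum_{j=1}^s(a_j+b_j)\le\frac{3T_I}{q}\le2m.
\]
The last inequality comes from Lemma \ref{fib} (1). The number of such lists is at most
\[
\binom{2m+s}{s}\binom{2m+2s}{2s}\le\binom{4m+3s}{3s}\le32^{3s}\Bigl(1+\frac1{32}\Bigr)^{4m+3s}.
\]
Since $3s\le m/8$, this is at most $2^{5m/8}e^{33m/256}<2^m$, a contradiction.
\end{proof}

The remaining lemmas are needed for Theorem \ref{thm3}. Let $\omega=e^{2\pi i/3}$. For $\zeta=x+y\omega\in\Z[\omega]$, we have $|\zeta|^2=x^2-xy+y^2$, and we define
\[
\|\zeta\|:=\max\{|x|,|y|,|x-y|\}=\frac2{\sqrt3}\max_{0\le j\le2}|\operatorname{Im}(\omega^j\zeta)|.
\]
The second expression shows that $\|\zeta\|$ is invariant under complex conjugation and under multiplication by the six units. Arguments are taken in $(-\pi,\pi]$.

\begin{lem}\label{hexagon}
If $\zeta\in\Z[\omega]$ is nonzero and $\theta=|\arg\zeta|\le\pi/6$, then
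\[
(1+\theta/4)\,|\zeta|\le\|\zeta\|\le(1+\theta)\,|\zeta|.
\]
\end{lem}

\begin{proof}
We may assume that $\arg\zeta=\theta$. Then $0\le y\le x/2$, so $\|\zeta\|=x=|\zeta|\psi(\theta)$, where $\psi(\theta)=\cos\theta+(\sin\theta)/\sqrt3$. The function $\psi$ is concave on $[0,\pi/6]$, with $\psi(0)=1$, $\psi'(0)<1$ and $\psi(\pi/6)=2/\sqrt3>1+\pi/24$. Both inequalities follow.
\end{proof}

We use the prime number theorem for sectors in $\Z[\omega]$, a special case of Mitsui's theorem \cite{Mi} (see also \cite{Ku}). It states that there is an absolute constant $c>0$ such that, uniformly for $0\le\varphi_1<\varphi_2\le\pi/6$ and $X\ge2$, the number of prime elements $\varpi\in\Z[\omega]$ with $|\varpi|^2\le X$ and $\varphi_1\le\arg\varpi<\varphi_2$ is
\begin{equation}\label{sector}
\frac{3(\varphi_2-\varphi_1)}{\pi}\int_2^X\frac{dt}{\log t}+O\bigl(Xe^{-c\sqrt{\log X}}\bigr).
\end{equation}

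\begin{lem}\label{findprime}
There is a randomized algorithm that, given rational numbers $0<\varepsilon<\theta\le1/4$, runs in expected polynomial time and outputs $\varpi\in\Z[\omega]$ such that $|\varpi|^2$ is a rational prime and $|\arg\varpi-\theta|<\varepsilon$.
\end{lem}

\begin{proof}
The function $\phi(\tau)=\arg(1+\tau\omega)$ satisfies $\phi(0)=0$, $\phi(1/2)=\pi/6$ and
\[
\frac45<\phi'(\tau)=\frac{\sqrt3}{2(1-\tau+\tau^2)}<2\qquad(0\le\tau\le1).
\]
In polynomial time we compute a rational number $\tau\in(0,1/2)$ with $|\phi(\tau)-\theta|\le\varepsilon/2$. Consider the sector
\[
S=\{x+y\omega: x>0,\ \tau x\le y<(\tau+\varepsilon/4)x\}.
\]
Its angle is at least $\varepsilon/5$, and its points have arguments in $(\theta-\varepsilon,\theta+\varepsilon)\subset(0,\pi/6)$. A prime element in $S$ is thus not an associate of a rational integer, so its norm is a rational prime.

Let $Y=2^b$ with $b=C\lceil\log_2(1/\varepsilon)\rceil^2$, and apply \eqref{sector} to $S$ with $X=Y^2$. If the absolute integer constant $C$ is large enough, then $\varepsilon Y\ge1$ and the error term is at most half of the main term. Hence $S$ contains $\gg\varepsilon Y^2/b$ prime elements $x+y\omega$ of absolute value at most $Y$. All of them satisfy
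\[
1\le x\le2Y,\qquad 0\le y-\lceil\tau x\rceil\le\varepsilon Y,
\]
and at most $4\varepsilon Y^2$ pairs of integers satisfy these inequalities. Choose such a pair uniformly at random, and accept it if $x+y\omega\in S$ and $x^2-xy+y^2$ is prime. Both conditions can be tested in deterministic polynomial time \cite{AKS}. Each trial succeeds with probability $\gg1/b$, and we repeat until one succeeds.
\end{proof}

\section{Bounds for $g_+(n,H)$}\label{bounds}

We start with the upper bound. The exchange argument in its proof is that of Eisenbrand and Shmonin \cite{ES}. We apply it only to the shorter vectors, in order to get the right dependence on $H/n$.

\begin{prop}\label{upper}
For all positive integers $n$ and $H$,
\[
g_+(n,H)\le32\,n^2\log_2(1+H/n).
\]
\end{prop}

\begin{proof}
Let $A\in\CC_n$ have entries at most $H$. Write $A=\sum_{\vv\in S}\mu_\vv\vv\vv^t$, where $S$ is a set of nonzero vectors in $\N^n$, the $\mu_\vv$ are positive integers, and $s=|S|$ is as small as possible. Each $\mu_\vv$ is a sum of four squares, so $r(A)\le4s$. It therefore suffices to prove that $s\le8n^2\log_2(1+h)$, where $h=H/n$. Taking traces gives
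\begin{equation}\label{trace}
s\le\sum_{\vv\in S}|\vv|^2\le nH.
\end{equation}
If $s<n^2$, then $s\le n^2\min\{1,h\}\le n^2\log_2(1+h)$. So assume that $s\ge n^2$. Then $h\ge1$ by \eqref{trace}.

The sums $\sum_{\vv\in S'}\vv\vv^t$ over the subsets $S'\subseteq S$ are distinct. Otherwise two disjoint nonempty subsets $S_1,S_2$ would have the same sum. We could then subtract $\mu=\min_{\vv\in S_1}\mu_\vv$ from the coefficients on $S_1$ and add $\mu$ to those on $S_2$, contradicting the minimality of $s$.

Let $S_0=\{\vv\in S:|\vv|^2\le2nH/s\}$. By \eqref{trace}, $|S_0|\ge s/2$. The entries of $\vv\vv^t$ add up to $(v_1+\cdots+v_n)^2\le|\vv|^4$, and
\[
\sum_{\vv\in S_0}|\vv|^4\le\frac{2nH}{s}\cdot nH\le2H^2 .
\]
Thus the subsets of $S_0$ give distinct $n\times n$ matrices over $\N$ whose entries add up to at most $2H^2$. Counting such matrices, and using $h\ge1$, we obtain
\[
2^{s/2}\le\binom{n^2+2H^2}{n^2}\le\bigl(e(1+2h^2)\bigr)^{n^2}\le(1+h)^{4n^2}.
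\]
This is the required bound on $s$.
\end{proof}

For the lower bound, we place the number $T_I$ of Lemma \ref{long} in $k^2$ entries of a matrix of order $3k$. The matrix is arranged so that no vector can contribute to two of these entries, and so that every contribution comes from a point of $\Lambda^+$.

\begin{prop}\label{lower}
For all positive integers $k$ and $m$, there is a matrix $A\in\CC_{3k}$ with entries at most $100^mk$ such that $r(A)>k^2m/24$.
\end{prop}

\begin{proof}
Take $p,q,\Lambda$ as in Section \ref{lemmas} and $I$ as in Lemma \ref{long}. For $i\in I$, put $\rho_i=(pu_i+u_{2m-i})/q$. This is a positive integer because $\vv_i\in\Lambda^+$, and $\rho_i\le q$ because $p\le q-1$. Write the vectors of $\Z^{3k}$ as $(\xx,\yy,\zz)$ with $\xx,\yy,\zz\in\Z^k$, and define
\[
\bb_{\alpha\beta i}=(u_i\ee_\alpha,\ u_{2m-i}\ee_\beta,\ \rho_i\ee_\alpha),\qquad
A=\sum_{\alpha=1}^k\sum_{\beta=1}^k\sum_{i\in I}\bb_{\alpha\beta i}\bb_{\alpha\beta i}^t .
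\]
Any given coordinate is nonzero for at most $km$ of these vectors, and it never exceeds $q\le3^{2m-1}$. So the entries of $A$ are at most $kmq^2\le k(m/9)81^m\le100^mk$.

Now let $(\xx,\yy,\zz)$ be a vector in an arbitrary nonnegative representation of $A$. The linear relation
\begin{equation}\label{relation}
p(x_1+\cdots+x_k)+(y_1+\cdots+y_k)-q(z_1+\cdots+z_k)=0
\end{equation}
holds for every $\bb_{\alpha\beta i}$, so its coefficient vector lies in the kernel of $A$. By Lemma \ref{basic} (i), the relation also holds for $(\xx,\yy,\zz)$. The first two diagonal $k\times k$ blocks of $A$ are diagonal matrices. By Lemma \ref{basic} (ii), each of $\xx$ and $\yy$ has at most one nonzero coordinate. Consequently there is at most one pair $(\alpha,\beta)$ with $x_\alpha y_\beta>0$, and for such a pair \eqref{relation} gives $(x_\alpha,y_\beta)\in\Lambda^+$.

For each pair $(\alpha,\beta)$, the $(\alpha,k+\beta)$ entry of $A$ equals $T_I$. It also equals the sum of the products $x_\alpha y_\beta$ over the vectors of the representation. By Lemma \ref{long}, more than $m/24$ of these products are positive. Different pairs use different vectors, so the representation has more than $k^2m/24$ vectors.
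\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of Proposition \ref{upper}, only the lower bound remains. Put $k=\lfloor n/3\rfloor$, so that $n/5\le k\le n/3$. By Remark \ref{padding}, we may use matrices of any order up to $n$.

Suppose first that $H\ge100k$, and let $m=\lfloor\log_{100}(H/k)\rfloor\ge1$. We have $H/k\ge3H/n\ge1+H/n$ and $\log_2100<20/3$. Hence
\[
m\ge\frac12\log_{100}(H/k)\ge\frac3{40}\log_2(1+H/n).
\]
Proposition \ref{lower} now gives
\[
g_+(n,H)>\frac{k^2m}{24}\ge\frac{n^2}{8000}\log_2(1+H/n).
\]

Suppose next that $H<100k$, and let $d=\min\{H,k\}\ge H/100$. Choose a simple $d$-regular bipartite graph on $\{1,\dots,2k\}$. Let $A$ be the sum of the matrices $(\ee_\alpha+\ee_\beta)(\ee_\alpha+\ee_\beta)^t$ over its $kd$ edges $\{\alpha,\beta\}$. The entries of $A$ are at most $d\le H$. By Lemma \ref{basic} (ii), the support of each vector in a nonnegative representation of $A$ is a vertex or an edge. Every edge must occur, since the corresponding entry of $A$ is positive. Therefore
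\[
g_+(n,H)\ge kd\ge\frac{nH}{500}\ge\frac{n^2}{1000}\log_2(1+H/n).\qedhere
\]
\end{proof}

\begin{rmk}
The matrices of Proposition \ref{lower} are singular, but the integer cp-rank is also unbounded on the positive definite matrices in $\CC_3$ with positive entries. Take $k=1$ and $m\ge24$, so that $|I|\ge2$, and put $A'=A+\ee_2\ee_2^t$ and $\cc=(p,1,-q)$. The kernel of $A$ is $\R\cc$, so $A'$ is positive definite, and its entries are positive. Since $\cc^tA'\cc=1$, any nonnegative representation of $A'$ contains exactly one vector $\bb$ with $\cc^t\bb\ne0$, and $\cc^t\bb=\pm1$. Then $\ee_2=A'\cc=\pm\bb$, so $\bb=\ee_2$. It follows that $r(A')=r(A)+1>m/24$.
\end{rmk}

\section{Exact value of $g_+(2)$}\label{binary}

We first lower one diagonal entry as far as positive semidefiniteness allows. This step also occurs in \cite{LS1}, and diagonal forms are split off in a similar way in \cite[Section 6]{BCIL} and \cite[Lemma 6.2]{Ki}. The new observation is that, once this is done, \emph{every} representation of the remaining form as a sum of squares of integral linear forms is nonnegative up to the signs of the linear forms.

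\begin{lem}\label{signs}
Let $\xx,\yy\in\Z^r$, and put $a=|\xx|^2$, $b=\xx^t\yy$ and $c=|\yy|^2$. If $b\ge0$ and $ac-b^2<a$, then for each $j$ one of the two vectors $\pm(x_j,y_j)$ lies in $\N^2$.
\end{lem}

\begin{proof}
Since $ac-b^2\ge0$, we have $a>0$. Replacing $(x_j,y_j)$ by its negative does not change $a$, $b$ or $c$, so we may assume that $x_j\ge0$. Now
\[
\Bigl|\yy-\frac ba\,\xx\Bigr|^2=c-\frac{b^2}{a}<1 .
\]
Hence $y_j>(b/a)x_j-1\ge-1$, and the integer $y_j$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound is the example of \cite{LS2}. A nonnegative representation of $\left(\begin{smallmatrix}8&1\\1&8\end{smallmatrix}\right)$ consists of one vector $(1,1)$ together with vectors on the two axes. Since $7$ is not a sum of three squares, it has at least $1+4+4=9$ vectors.

For the upper bound, let $A=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be any doubly nonnegative integral matrix. This includes every matrix in $\CC_2$. If $a=0$, then $b=0$ and four vectors suffice. Otherwise put $c'=\lceil b^2/a\rceil$, so that $c'\le c$ and $0\le ac'-b^2<a$, and write
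\[
A=\begin{pmatrix}a&b\\b&c'\end{pmatrix}+\begin{pmatrix}0&0\\0&c-c'\end{pmatrix}.
\]
By Proposition \ref{mordell} and Lemma \ref{signs}, the first summand has a nonnegative representation with at most five vectors. By Lagrange's theorem, the second has one with at most four. Thus $A\in\CC_2$ and $r(A)\le9$.
\end{proof}

\section{Complexity of membership in $\CC_n$}\label{complexity}

For $n=3$, the hardness already occurs in a family with two parameters. For positive integers $M$ and $U$, define
\[
A(M,U):=\begin{pmatrix}3&3U&3U\\3U&3U^2+2M&3U^2-2M\\3U&3U^2-2M&3U^2+2M\end{pmatrix}.
\]

\begin{lem}\label{family}
We have $A(M,U)\in\CC_3$ if and only if some $\zeta\in\Z[\omega]$ satisfies $|\zeta|^2=M$ and $\|\zeta\|\le U$.
\end{lem}

\begin{proof}
The vector $(2U,-1,-1)$ lies in the kernel of $A(M,U)$. By Lemma \ref{basic} (i), each vector $(b_1,b_2,b_3)$ in a nonnegative representation satisfies $b_2+b_3=2Ub_1$. Being nonzero, it has $b_1\ge1$. The squares of the first coordinates add up to $3$, so the representation consists of exactly three vectors
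\[
(1,\ U+t_j,\ U-t_j),\qquad t_j\in\Z,\quad |t_j|\le U\quad(j=1,2,3).
\]
Three such vectors represent $A(M,U)$ precisely when $t_1+t_2+t_3=0$ and $t_1^2+t_2^2+t_3^2=2M$. The integral solutions of the first equation are $(t_1,t_2,t_3)=(y,x-y,-x)$ with $x,y\in\Z$. For $\zeta=x+y\omega$, the other conditions become $|\zeta|^2=M$ and $\|\zeta\|\le U$.
\end{proof}

We reduce from \textsc{Partition}, which is NP-complete \cite{Ka}: given positive integers $a_1,\dots,a_s$, decide whether $\sum_i\sigma_ia_i=0$ for some signs $\sigma_i\in\{\pm1\}$. The $a_i$ will be encoded in the arguments of Eisenstein primes. This is an angular version of the known device of encoding them in the logarithms of rational primes. That device shows that it is hard to find a divisor of an integer in a given interval, an observation that \cite[Chapter 2]{AB} attributes to Alon and Kilian.

\begin{prop}\label{hard3}
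There is a zero-error randomized reduction from \textsc{Partition} to membership in $\CC_3$.
\end{prop}

\begin{proof}
Given $a_1,\dots,a_s$, put $\lambda=1/(4\sum_ia_i)$. By Lemma \ref{findprime}, we can find elements $\varpi_1,\dots,\varpi_s\in\Z[\omega]$ of prime norm whose arguments $\theta_i$ satisfy
\[
|\theta_i-\lambda a_i|<\frac{\lambda}{10s}.
\]
The reduction outputs $A(M,U)$, where
\[
M=\prod_{i=1}^s|\varpi_i|^2,\qquad U=\Bigl\lfloor\Bigl(1+\frac\lambda{10}\Bigr)\sqrt M\Bigr\rfloor .
\]
All of this takes expected polynomial time.

For $\sigma\in\{\pm1\}^s$, let $\zeta_\sigma$ be the product of the $\varpi_i$ with $\sigma_i=1$ and the $\overline{\varpi}_i$ with $\sigma_i=-1$. By unique factorization in $\Z[\omega]$, the elements of norm $M$ are exactly the associates of the $\zeta_\sigma$. This holds whether or not the $\varpi_i$ are distinct. Since $\|\zeta\|$ is an integer and is invariant under units, Lemma \ref{family} shows that $A(M,U)\in\CC_3$ if and only if
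\begin{equation}\label{threshold}
\|\zeta_\sigma\|\le(1+\lambda/10)\sqrt M
\end{equation}
for some $\sigma$.

The $\theta_i$ are positive, and their sum is less than $1/4+\lambda/10<\pi/6$. Thus $\arg\zeta_\sigma=\sum_i\sigma_i\theta_i$ lies in $(-\pi/6,\pi/6)$, and it differs from $\lambda\sum_i\sigma_ia_i$ by less than $\lambda/10$. If $\sum_i\sigma_ia_i=0$, then $|\arg\zeta_\sigma|<\lambda/10$, and \eqref{threshold} holds by Lemma \ref{hexagon}. If $\sum_i\sigma_ia_i\ne0$, then $|\arg\zeta_\sigma|>9\lambda/10$. The same lemma then gives $\|\zeta_\sigma\|>(1+9\lambda/40)\sqrt M$, so \eqref{threshold} fails. Hence $A(M,U)\in\CC_3$ exactly when the instance of \textsc{Partition} has a solution, whichever primes were found.
\end{proof}

Randomness was used only to find the primes. With more variables we can avoid it by means of a theorem of Manders and Adleman \cite{MA}: it is NP-complete to decide, for positive integers $\alpha,\beta,\gamma$, whether
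\begin{equation}\label{ma}
\alpha t^2+\beta m=\gamma
\end{equation}
has a solution $t,m\in\N$.

\begin{prop}\label{hard17}
Membership in $\CC_{17}$ is $\mathrm{NP}$-hard under deterministic polynomial-time reductions.
\end{prop}

\begin{proof}
We may assume that $\beta\ge2$, since otherwise \eqref{ma} is always solvable. Let $P$ be the $4\times2$ matrix of the map
\[
(x,y)\longmapsto(x,\ y,\ x-\alpha y,\ y-\beta x).
\]
Then $P\R^2\cap\Z^4=P\Z^2$. Also $P\R^2\cap\N^4=\{\mathbf0\}$, because $x\ge\alpha y\ge\alpha\beta x\ge0$ forces $x=y=0$. Define thirteen primitive vectors in $\Z^2$ by
\begin{gather*}
\dd_1=(\alpha,1),\qquad \dd_2=\cdots=\dd_5=(1,\beta),\\
\dd_6=\cdots=\dd_9=(1,0),\qquad \dd_{10}=\cdots=\dd_{13}=(0,1).
\end{gather*}
Let $\cc_j\in\N^4$ be obtained from $\alpha\beta\gamma P\dd_j$ by taking the absolute value of each coordinate. Writing the vectors of $\Z^{17}$ as pairs in $\Z^{13}\times\Z^4$, we put
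\[
W=\gamma\begin{pmatrix}\alpha&1\\1&\beta\end{pmatrix},\qquad
A=2\sum_{j=1}^{13}(\ee_j,\cc_j)(\ee_j,\cc_j)^t+2\begin{pmatrix}0&0\\0&PWP^t\end{pmatrix}.
\]
We claim that $A\in\CC_{17}$ if and only if there are integers $t_1,\dots,t_{13}$ with
\begin{equation}\label{W}
W=\sum_{j=1}^{13}t_j^2\,\dd_j\dd_j^t .
\end{equation}

If \eqref{W} holds, then its diagonal entries show that $|t_j|\le\alpha\beta\gamma$. The $26$ vectors $(\ee_j,\cc_j\pm t_jP\dd_j)$ then form a nonnegative representation of $A$.

Conversely, take a nonnegative representation of $A$. The upper left $13\times13$ block of $A$ is twice the identity. So for each $j$ exactly two vectors have first component $\ee_j$, and all other vectors have the form $(\mathbf0,\hh_i)$. The off-diagonal block shows that the two vectors with first component $\ee_j$ are $(\ee_j,\cc_j\pm\ff_j)$ for some $\ff_j\in\Z^4$. The lower right block now gives
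\[
2\sum_j\ff_j\ff_j^t+\sum_i\hh_i\hh_i^t=2PWP^t .
\]
As in Lemma \ref{basic} (i), all $\ff_j$ and $\hh_i$ lie in $P\R^2$. Hence no $\hh_i$ occurs, and $\ff_j=P\dd_j'$ with $\dd_j'\in\Z^2$. One coordinate of $P\dd_j$, and thus of $\cc_j$, is zero. Since $\cc_j\pm\ff_j\in\N^4$, the same coordinate of $\ff_j$ is zero. So a nonzero row of $P$ annihilates both $\dd_j$ and $\dd_j'$, and $\dd_j'=t_j\dd_j$ for an integer $t_j$. As $P$ has rank $2$, we obtain \eqref{W}, which proves the claim.

By Lagrange's theorem, \eqref{W} is solvable if and only if there are $t,m,m_1,m_2\in\N$ with
\[
\alpha t^2+\beta m=\gamma,\qquad \alpha^2t^2+m+m_1=\alpha\gamma,\qquad t^2+\beta^2m+m_2=\beta\gamma .
\]
The first equation is \eqref{ma}. When it holds, the other two are satisfied by $m_1=(\alpha\beta-1)m$ and $m_2=(\alpha\beta-1)t^2$. Thus $A\in\CC_{17}$ if and only if \eqref{ma} is solvable, and $A$ is computable in polynomial time.
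\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $A\in\CC_n$ have entries at most $H$. By Proposition \ref{upper}, it has a nonnegative representation with at most $32n^2\log_2(1+H/n)$ vectors, and their coordinates are at most $\sqrt H$. This is a certificate of polynomial length, so the problem lies in NP. The hardness statements follow from Propositions \ref{hard3} and \ref{hard17} together with Remark \ref{padding}.
\end{proof}

\begin{cor}\label{nochar}
If membership in $\CC_3$ can be decided in polynomial time, then $\mathrm{NP}=\mathrm{ZPP}$. If it lies in $\mathrm{coNP}$, then $\mathrm{NP}=\mathrm{coNP}$.
\end{cor}

\begin{proof}
The first statement is immediate from Proposition \ref{hard3}. For the second, note that the reduction has a run of polynomial length on every input. Such a run, followed by a certificate that its output is not in $\CC_3$, certifies that an instance of \textsc{Partition} has no solution.
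\end{proof}

\begin{rmk}
We have not tried to minimize the number $17$. We do not know whether the reduction can be made deterministic for $n=3$.
\end{rmk}

\end{document}
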